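\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}

\title{A Liouville theorem and interior estimates for scalar flat K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ be the potential of a scalar flat K\"ahler metric on $\C^n$. We show that $u$ is a quadratic polynomial if $u\ge c|z|^2-C$ and $|Du|\le C(1+|z|)$. Nothing is assumed about the complex Hessian of $u$ or its determinant. We also prove interior estimates for constant scalar curvature potentials that are uniformly close to a smooth strictly plurisubharmonic function. In $\C^2$ these need only a Lipschitz bound, and in higher dimensions only an upper bound for the determinant.
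\end{abstract}

\maketitle

\section{Introduction}

A smooth strictly plurisubharmonic function $u$ on a domain in $\C^n$ is the potential of a K\"ahler metric. Up to a positive factor, its scalar curvature is
\[
S=-u^{i\bar j}\partial_{i\bar j}\log\det u_{a\bar b}.
\]
The equation $S=\mathrm{const}$ couples a complex Monge-Amp\`ere equation with its own linearization, and it contains the equation $\det u_{i\bar j}=1$ as a special case. As for any elliptic equation, one wants to know whether control of the solution itself gives interior estimates, and whether entire solutions with the growth of a quadratic polynomial are quadratic polynomials.

For real equations of this type, the model is the work of Trudinger-Wang \cite{TW} on affine maximal graphs. They bound the determinant from both sides in terms of the modulus of convexity, and then apply the theory of Caffarelli \cite{Ca} and Caffarelli-Guti\'errez \cite{CG}. See also Donaldson \cite{Do} for Abreu's equation. The determinant bounds rely on supporting planes and the Legendre transform, which plurisubharmonic functions do not have.

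In the complex case the second order equation is now well understood. After earlier work including \cite{RS,Wang,CHS}, Chu-Liu \cite{CL} proved that entire solutions of $\det u_{i\bar j}=1$ with quadratic growth are quadratic. See also Hu-Sheng \cite{HS} and Hu-Tu \cite{HT}. For the fourth order equation, the local results we know all assume control of second derivatives in some form. Chen-Cheng \cite{CC} obtain interior estimates when the complex Hessian and its inverse are in $L^p$ with $p>3n(n-1)$. Cheng-Xu verified this assumption in a perturbative setting, and deduced the following.

\begin{thm}[\cite{CX}]\label{tCX}
There is $\eps_n>0$ such that an entire scalar flat potential $u$ is a quadratic polynomial if
\[
\limsup_{R\to\infty}R^{-2}\sup_{B_R}\big|u-|z|^2\big|\le\eps_n\quad\text{and}\quad|\det u_{i\bar j}-1|\le\eps_n.
\]
\end{thm}

Our aim is a Liouville theorem with no smallness and no assumption on the determinant. Write $u_R(z)=R^{-2}u(Rz)$. We measure quadratic growth in a H\"older norm: for some $0<\alpha<1$ and $\Lambda\ge1$,
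\begin{equation}\label{Q}
u(z)\ge\Lambda^{-1}|z|^2-\Lambda,\qquad\sup_{R\ge1}\|u_R\|_{C^\alpha(B_1)}\le\Lambda.
\end{equation}
The second condition holds, for example, if $|Du|\le C(1+|z|)$.

\begin{thm}\label{main}
Let $u$ be a smooth strictly plurisubharmonic function on $\C^n$ satisfying \eqref{Q}. If $S=0$, then $u$ is a quadratic polynomial.
\end{thm}

Some growth condition is needed, as the flat potential $|z_1|^2+|z_2+z_1^2|^2$ shows. Theorem \ref{main} will follow from two estimates. The first bounds the determinant from above and uses only the sign of $S$.

\begin{thm}\label{upper}
Let $u$ be smooth and strictly plurisubharmonic, with $S\le0$.
\begin{enumerate}
\item If $u$ is defined on $B_4$ and $\|u\|_{C^\alpha(B_4)}\le\Lambda$, then $\int_{B_{1/2}}(\det u_{i\bar j})^q\le C$.
\item If $u$ is defined on $\C^n$ and satisfies \eqref{Q}, then $\det u_{i\bar j}\le C$.
\end{enumerate}
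Here $q>1$ and $C$ depend only on $n$, $\alpha$, $\Lambda$.
\end{thm}

The second is an interior estimate for small perturbations.

\begin{thm}\label{local}
Let $\|w_0\|_{C^3(B_1)}\le\Lambda$ and $(w_0)_{i\bar j}\ge\Lambda^{-1}I$. Let $u$ be smooth and strictly plurisubharmonic in $B_1$, with constant scalar curvature, $|S|\le\Lambda$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\det u_{i\bar j}\le\Lambda$;
\item[(b)] $n=2$ and $|Du|\le\Lambda$.
\end{enumerate}
There is $\delta_0=\delta_0(n,\Lambda)>0$ such that if $|u-w_0|\le\delta_0$ in $B_1$, then $u_{i\bar j}\ge C(n,\Lambda)^{-1}I$ in $B_{1/2}$ and $\|u\|_{C^k(B_{1/2})}\le C(n,\Lambda,k)$ for every $k$.
\end{thm}

Two questions remain open. We do not know whether the H\"older norm in \eqref{Q} can be replaced by the sup norm, as it can when $\det u_{i\bar j}=1$. We also do not know whether case (b) extends to $n\ge3$.

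Here are some consequences.

\begin{cor}\label{c1}
A convex scalar flat potential on $\C^n$ with $C^{-1}|z|^2-C\le u\le C(1+|z|^2)$ is a quadratic polynomial.
\end{cor}

\begin{cor}\label{c2}
There is no potential on $\C^n$ satisfying \eqref{Q} with $\sup S<0$. Hence Theorem \ref{main} holds for any constant $S\le0$.
\end{cor}

\begin{cor}\label{c3}
Let $(M,\omega_0)$ be a K\"ahler surface, not necessarily compact. Let $\omega_0+dd^c\varphi_j$ be K\"ahler metrics whose scalar curvatures are constant and bounded in $j$. If $\varphi_j\to0$ locally uniformly with locally uniformly bounded gradients, then $\varphi_j\to0$ in $C^\infty_{loc}$.
\end{cor}

Let us describe the proofs. Put $F=\log\det u_{i\bar j}$. When $S=0$, $F$ solves the linearized equation, but we know nothing about its boundary values on any ball. It might be enormous on thin sets along which the linearized operator degenerates. We therefore turn to the convexity of the K-energy, due to Berman-Berndtsson \cite{BB}. If $S\le0$, it implies that the entropy $\int Fe^F$ cannot be lowered by raising $u$ on a compact set.

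Suppose $F$ is large near the origin. We remove some Monge-Amp\`ere mass there, and let it settle where the density is moderate by solving a Monge-Amp\`ere equation with absorption in $B_R$. This is a nonlinear form of partial balayage \cite{GS}, and it lowers the entropy. However, some mass $m$ escapes through $\partial B_R$. The key point, Proposition \ref{key}, is that the escaping mass costs at most $Cm\log(e+R^{2n}/m)$, whatever the boundary values of $F$ are. Quadratic growth forces $m\le CR^{-\gamma}$, so the cost disappears as $R\to\infty$.

This argument allows only perturbations from above, so it gives no lower bound for $F$. For that we show that a subsolution of the linearized equation supported on a small set decays rapidly from one scale to the next, in an $L^1$ norm adapted to the operator. We combine this with an induction on scales as in \cite{Ca,CX}. Throughout, solutions of auxiliary Monge-Amp\`ere equations serve as barriers, in the spirit of \cite{CC,GPT}.

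Section 2 collects notation and known results. Section 3 deduces Theorem \ref{main} from Theorems \ref{upper} and \ref{local}. Section 4 proves the entropy inequality and Theorem \ref{upper}(1), and Section 5 proves Theorem \ref{upper}(2). Section 6 proves Theorem \ref{local}, and Section 7 the corollaries.

\section{Preliminaries}

We normalize $dd^c$ so that $\omega_u=dd^cu$ satisfies $\omega_u^n=\det u_{i\bar j}\,dV$, and put $\omega_E=dd^c|z|^2$. We write
\begin{gather*}
f=\det u_{i\bar j}=e^F,\qquad L=u^{i\bar j}\partial_{i\bar j},\qquad\Delta u=\sum_iu_{i\bar i},\qquad\tau=\sum_iu^{i\bar i}=L|z|^2,\\
d\mu=f\,dV,\qquad d\nu=\tau\,d\mu=n\,\omega_E\wedge\omega_u^{n-1},\qquad|\nabla\zeta|_u^2=u^{i\bar j}\zeta_i\zeta_{\bar j}.
\end{gather*}
Thus $LF=-S$. Since $(L\zeta)\,d\mu=n\,dd^c\zeta\wedge\omega_u^{n-1}$, the operator $L$ is symmetric with respect to $\mu$. With $D$ the Euclidean derivative,
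\begin{equation}\label{elem}
|L\zeta|\le C|D^2\zeta|\tau,\qquad|\nabla\zeta|^2_u\le\tau|D\zeta|^2,\qquad|D\zeta|^2\le4\Delta u\,|\nabla\zeta|_u^2.
\end{equation}
Integrals with no measure indicated are taken against $dV$, and $|E|$ is the Lebesgue measure of $E$. We use the Chern-Levine-Nirenberg inequality without comment: if $u,v$ are plurisubharmonic and bounded in a ball, then all products of $\omega_E,\omega_u,\omega_v$ have bounded mass in a smaller ball. This applies to $\mu$, $\nu$ and $\Delta u\,dV$.

\begin{lem}[\cite{CKNS}; {\cite[Theorem 4]{Yau}}]\label{solve}
Let $\Psi(z,t)>0$ be smooth and nondecreasing in $t$.
\begin{enumerate}
\item On a closed ball, $\det v_{i\bar j}=\Psi(z,v)$ has a unique smooth strictly plurisubharmonic solution with any given smooth boundary values.
\item On a compact K\"ahler manifold with volume form $dV$, the equation $(\omega+dd^c\phi)^n=\Psi(z,\phi)dV$ has a smooth solution with $\omega+dd^c\phi>0$, provided $\int\Psi(z,c)=\int\omega^n$ for some constant $c$.
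\end{enumerate}
\end{lem}

\begin{lem}[\cite{Ko}]\label{stab}
Let $q>1$, and let $v_1,v_2\in C(\bar B_r)$ be plurisubharmonic with Monge-Amp\`ere densities $g_1,g_2\in L^q$. Then
\[
\sup_{B_r}|v_1-v_2|\le\sup_{\partial B_r}|v_1-v_2|+C(n,q)\,r^2\Big(r^{-2n}\int_{B_r}|g_1-g_2|^q\Big)^{\frac1{nq}}.
\]
\end{lem}

\begin{lem}\label{barrier}
Let $E\subset\bar B_r$ be compact, $q>1$, and $M^{nq}>r^{-2n}\int_Ef^q$. There is a smooth plurisubharmonic $\psi\le0$ on $\bar B_r$, vanishing on $\partial B_r$, with $L\psi\ge n$ on $E$ and $|\psi|\le C(n,q)r^2M$.
\end{lem}

\begin{proof}
Solve $\det\psi_{i\bar j}=g$, where $g>0$ is smooth, $g\ge f$ on $E$, and $r^{-2n}\int g^q\le M^{nq}$. Use $L\psi\ge n(g/f)^{1/n}$ and Lemma \ref{stab}.
\end{proof}

\begin{lem}\label{convex}
Let $\omega$ be a K\"ahler form on a flat complex torus, with $\omega^n=f\,dV$ and scalar curvature $S$. Let $\phi\ge0$ be smooth, with $\omega+dd^c\phi>0$ and $(\omega+dd^c\phi)^n=\tilde g\,dV$. Then
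\[
\int\tilde g\log\tilde g-\int f\log f\ge-\int S_+\,\phi\,\omega^n.
\]
\end{lem}

\begin{proof}
The left side is the difference of the K-energies. Let $\phi_t$ be the weak geodesic from $0$ to $\phi$. By \cite[Theorem 1.1 and Lemma 3.5]{BB}, the K-energy is convex along $\phi_t$, and its initial slope is at least $-\int S\dot\phi_0\,\omega^n$. We have $\phi_t\ge0$ by the comparison principle, and $\phi_t$ is convex in $t$. Hence $0\le\dot\phi_0\le\phi$.
\end{proof}

The last lemma combines the $W^{2,p}$ estimate of Cheng-Xu \cite{CX}, for large $p$, with the local estimate of Chen-Cheng \cite[Section 6]{CC}. For the latter see also the appendix of \cite{PT}.

\begin{lem}\label{known}
There is $\eps(n)>0$ with the following property. Let $u$ be smooth and strictly plurisubharmonic in $B_1$, with constant scalar curvature $|S|\le1$. If $|u-|z|^2|\le\eps(n)$ and $|F|\le\eps(n)$, then $\|u\|_{C^k(B_{1/8})}\le C(n,k)$ for all $k$.
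\end{lem}

Finally, after adding a constant to $u$ and enlarging $\Lambda$, condition \eqref{Q} becomes
\begin{equation}\label{Q'}
u\ge\Lambda^{-1}|z|^2,\qquad\|u_R\|_{C^\alpha(B_4)}\le\Lambda\quad\text{for all }R\ge1.
\end{equation}
Each $u_R$ with $R\ge1$ again satisfies \eqref{Q'}, and its determinant is $f(Rz)$.

\section{Reduction of Theorem \ref{main} to Theorems \ref{upper} and \ref{local}}

Let $u$ satisfy \eqref{Q'} and $S\le0$. By Theorem \ref{upper}, we may multiply $u$ by a constant so that $\sup f=1$. We will show that $u$ looks quadratic at large scales.

\begin{lem}\label{measure}
As $R\to\infty$, $f(Rz)\to1$ in $L^1_{loc}$.
\end{lem}

\begin{proof}
Put $H=-F$. Then $H\ge0$, $\inf H=0$ and $LH\le0$. By scaling, it is enough to show that $H(Rz)\to0$ in measure on $B_1$. If not, there are $\eta,\kappa\in(0,1)$ and arbitrarily large $R$ with $|\{H(Rz)\ge\eta\}\cap B_1|\ge\kappa$. For such an $R$ we work with $u_R$, and keep the notation $H,L,\mu$ for the rescaled objects.

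Let $0<s<\eta/2$ and $\ell=\log(H+s)$. Then $L\ell\le-|\nabla\ell|_u^2$. Multiplying by the square of a cutoff function gives $\int_{B_1}|\nabla\ell|_u^2\,d\mu\le C\nu(B_2)\le C$. Since $f\ge e^{-1}$ on $\{H<\eta\}$, \eqref{elem} and the Cauchy-Schwarz inequality give $\int_{B_1\cap\{H<\eta\}}|D\ell|\le C$. The function $(\log(\eta+s)-\ell)_+$ vanishes on a set of measure at least $\kappa$. By the Poincar\'e inequality, the set $E=\{H\le s\}\cap\bar B_1$ satisfies
\[
|E|\le\frac{C}{\kappa\log(\eta/2s)}.
\]
Since $f\le1$, we can fix $s$, independent of $R$, so that Lemma \ref{barrier} gives a function $\psi$ for $E$ with $|\psi|\le1/(4\Lambda)$.

The function $H+s\Lambda(u_R-\psi)$ is an $L$-supersolution in $\{H<s\}\cap B_1$. It is at least $s$ on $\partial B_1$, and also where $H\ge s$. Hence it is at least $s$ in all of $B_1$. In the original variables this says
\[
-F(x)\ge\tfrac34s-s\Lambda R^{-2}u(x)\qquad\text{for }x\in B_R.
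\]
Letting $R\to\infty$ contradicts $\sup F=0$.
\end{proof}

By \eqref{Q'}, some sequence $u_{R_j}$ with $R_j\to\infty$ converges locally uniformly to a plurisubharmonic function $U$. By Lemma \ref{measure}, $(dd^cU)^n=dV$. For all $r>0$,
\begin{equation}\label{U}
\Lambda^{-1}|z|^2\le U_r\le\Lambda|z|^2,\qquad\|U_r\|_{C^\alpha(B_4)}\le\Lambda.
\end{equation}
The next lemma is known in greater generality \cite{CL,HS,HT}. We include a short proof for the H\"older case. As in \cite{LLZ,CL}, it uses the Dirichlet problem with mollified boundary values.

\begin{lem}\label{blowdown}
$U$ is a quadratic polynomial.
\end{lem}

\begin{proof}
Fix $r>0$. For small $s>0$ put $A=4\Lambda\log(1/s)$ and $W=U_{r\sqrt A}$. Solve $\det v_{i\bar j}=1$ in $B_2$, with boundary values the mollification of $W$ at scale $s$. Then $|v-W|\le Cs^\alpha$. The boundary values have $C^2$ norm at most $Cs^{-2}$, so $\Delta v\le Cs^{-2}$ on $\bar B_1$ by the interior estimate of Bedford-Taylor on the ball \cite[Theorem 6.7]{BT}. Consider
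\[
Q=\log\Delta v-A\Big(v-\frac{|z|^2}{2\Lambda}\Big)\qquad\text{on }\bar B_1.
\]
By \eqref{U} and the choice of $A$, $Q\le C$ on $\partial B_1$. Recall that $v^{i\bar j}(\log\Delta v)_{i\bar j}\ge0$. At an interior maximum of $Q$ we therefore have $\sum v^{i\bar i}\le2n\Lambda$. Hence $\Delta v\le C$ there, and $Q\le C+CAs^\alpha\le C$.

So $Q\le C$ in $B_1$, and $\Delta v\le C$ for $|z|\le A^{-1/2}$. The functions $Av(z/\sqrt A)$ thus have bounded Laplacian in $B_1$, and converge uniformly there to $U_r$ as $s\to0$. The interior estimates for solutions with bounded Laplacian \cite{RS}, followed by Schauder theory, give $\|U_r\|_{C^3(B_{1/2})}\le C$ with $C$ independent of $r$. Letting $r\to\infty$ gives $D^3U=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The polynomial $U$ is plurisubharmonic with determinant one, so it is strictly plurisubharmonic. For large $j$, Theorem \ref{local}(a) applies to $u_{R_j}$ with $w_0=U$. It gives $|D^3u|\le C/R_j$ in $B_{R_j/2}$. Hence $D^3u=0$.
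\end{proof}

\section{The entropy inequality}

In this section $u$ is as in Theorem \ref{upper}(1), and constants $C,\gamma>0$ depend only on $n,\alpha,\Lambda$. We use the convexity inequality
\begin{equation}\label{xlogx}
x\log x-y\log y\ge(x-y)(1+\log y),\qquad x,y>0.
\end{equation}
We need two auxiliary functions. For $\eps>0$, let $\Theta=\Theta_\eps$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\eps,\infty)$. For a smooth function $K>0$, let $b_K=K\rho(f/K)$. Here $0\le\rho\le\frac12$ is smooth, equal to $\frac12$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Thus
\begin{equation}\label{bK}
b_K=K/2\ \text{ where }f\le K/4,\qquad f+b_K\le K\ \text{ where }b_K>0.
\end{equation}
A term $\Theta(\phi)b_K$ on the right side of a Monge-Amp\`ere equation absorbs mass where $\phi>0$, without raising the density above $K$.

\begin{prop}\label{key}
Let $v\in C^\infty(\bar B_1)$ be strictly plurisubharmonic, with $v\ge u$ in $B_1$ and $v=u$ on $\partial B_1$. Put $g=\det v_{i\bar j}$. Assume that $g-f$ extends smoothly by zero outside $B_1$, and that $m=\int_{B_1}(f-g)>0$. Then
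\[
\int_{B_1}(f\log f-g\log g)\le Cm\log(e+1/m).
\]
\end{prop}

\begin{proof}
Note that $m\le\mu(B_1)\le C$. We will absorb the mass $m$ in a sequence of shells around $B_1$, in which the permitted density grows geometrically.

\emph{Step 1. A competitor on a torus.}
Take the regularized maximum of $u$ and $A(|z|^2-3.5^2)$, with $A$ large. This gives a K\"ahler form $\omega$ on $X=\C^n/(10\mathbb Z)^{2n}$ which equals $\omega_u$ on $B_3$ and $A\omega_E$ outside $B_4$. We keep the notation $f,S$ for this extension, and set $g=f$ outside $B_1$. Constants $C'$ may depend on $u$ and the extension in any way.

Fix $k\ge1$. Put $\gamma=\alpha/(4n)$, and fix $N\ge4n$ with $e^{-\gamma N}\le1/8$. Let $r_j=2-2^{-j}$, and let $J$ be a large integer, which will tend to infinity. Choose $H\in C^\infty(X)$ with
\[
k+Nj\le H\le k+N(j+1)\quad\text{on }\bar B_{r_{j+1}}\setminus B_{r_j},\quad0\le j<J,
\]
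and $H=k+NJ$ outside $B_{r_J}$. Let $b=\chi\,b_{e^H}$, where $0\le\chi\le1$ is smooth, $\chi=0$ on $\bar B_1$, and $\chi=1$ outside $B_{r_1}$. Put $\eps=e^{-k-NJ}$. For large $J$ we have $b=e^H/2$ outside $B_2$, and in particular $\int b>m$. By Lemma \ref{solve} we can solve
\[
(\omega+dd^c\phi)^n=\tilde g\,dV,\qquad\tilde g=g+\Theta(\phi)b.
\]
The measure $\beta=\Theta(\phi)b\,dV$ has total mass $m$.

We claim that $\phi\ge0$. In $B_1$, the functions $u+\phi$ and $v$ solve the same equation, so $\phi\ge v-u+\min_{\partial B_1}\phi$ there. Hence $\phi$ attains its minimum at a point of $X\setminus B_1$. Suppose the minimum is negative. In $\{\phi<0\}\setminus B_1$ we have $(\omega+dd^c\phi)^n=\omega^n$, which is a linear homogeneous elliptic equation for $\phi$. Also $D\phi=0$ at every minimum point. The strong maximum principle and Hopf's lemma show that $\phi$ is a negative constant on $X\setminus B_1$. Then $\beta=0$, contradicting $m>0$.

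\emph{Step 2. The function $\phi$ is small away from $B_1$.}
Outside $B_{r_1}$, at a point where $\phi>\eps$, either $f>e^H/4$ or $\beta$ has density $e^H/2$. Since $\mu(B_3)+m\le C$, for large $J$ we get
\begin{equation}\label{small}
|\{\phi>\eps\}\cap B_3\setminus B_{r_j}|\le Ce^{-k-Nj}\quad(1\le j\le J),\qquad|\{\phi>\eps\}\setminus B_2|\le Ce^{-NJ}.
\end{equation}
As $\phi$ is $\omega$-plurisubharmonic, $\int(\sup\phi-\phi)\le C'$. With \eqref{small} this gives $\sup\phi\le C'$. For $x\notin B_{5/2}$ and $s<1/2$, the mean value inequality on $B_s(x)$ then gives
\[
\phi(x)\le\eps+C's^2+C's^{-2n}e^{-NJ}.
\]
Therefore
\begin{equation}\label{outside}
\sup_{X\setminus B_{5/2}}\phi\to0\qquad\text{as }J\to\infty.
\end{equation}
For large $J$, the maximum principle for $u+\phi$ now gives $\phi\le2\Lambda+1$ in $B_3$. This bound does not depend on the extension.

Let $1\le j\le J$ and $r_{j+1}\le|x|\le r_{j+2}$. Put $s=\frac14e^{-(k+Nj)/4n}$, so that $B_s(x)\subset B_3\setminus B_{r_j}$. Apply the mean value inequality to $u+\phi$, and use the H\"older bound for $u$ and \eqref{small}. We get
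\begin{equation}\label{shell}
\phi(x)\le\Lambda s^\alpha+\eps+Cs^{-2n}e^{-k-Nj}\le Ce^{-\gamma(k+Nj)}.
\end{equation}

\emph{Step 3. Little mass reaches the outer shells.}
Let $0\le\chi_j\le1$ vanish on $B_{r_{j+1}}$ and equal $1$ outside $B_{r_{j+2}}$, with $|D^2\chi_j|\le C4^j$. Put $T=\sum_{l=0}^{n-1}\omega^l\wedge(\omega+dd^c\phi)^{n-1-l}$. Since $u$ and $u+\phi$ are bounded in $B_3$, we have $\int_{B_2}\omega_E\wedge T\le C$. Outside $B_1$, $\beta=dd^c\phi\wedge T$. So by \eqref{shell},
\[
\beta(X\setminus B_{r_{j+2}})\le\int\chi_j\,dd^c\phi\wedge T=\int\phi\,dd^c\chi_j\wedge T\le C4^je^{-\gamma(k+Nj)}\le C2^{-j}e^{-\gamma k}.
\]
On the support of $\beta$ we have $H\le k+3N+N\sum_{j=1}^J\mathbf 1_{X\setminus B_{r_{j+2}}}$. Hence
\begin{equation}\label{cost}
\int H\,d\beta\le(k+3N)m+Ce^{-\gamma k}.
\end{equation}

\emph{Step 4. Comparison of the entropies.}
Outside $B_1$, \eqref{xlogx} and \eqref{bK} give $\tilde g\log\tilde g-f\log f\le\Theta(\phi)b\,(1+H)$. Inside $B_1$ we have $\tilde g=g$. By Lemma \ref{convex} and \eqref{cost},
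\[
\int_{B_1}(f\log f-g\log g)\le(k+3N+1)m+Ce^{-\gamma k}+\int_XS_+\phi\,\omega^n.
\]
Since $S_+=0$ in $B_3$, the last term tends to zero as $J\to\infty$, by \eqref{outside}. It remains to choose $k=\gamma^{-1}\log(e+1/m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}(1)]
Let $k\ge2$. Choose a smooth function $0\le a\le f/2$, compactly supported in $B_1\cap\{F>k-1\}$, with $a=f/2$ on $\bar B_{1/2}\cap\{F\ge k\}$. Solve $\det v_{i\bar j}=f-a$ in $B_1$ with $v=u$ on $\partial B_1$. Then $v\ge u$ and $m=\int a$. If $m>0$, then \eqref{xlogx} and Proposition \ref{key} give $(k-1)m\le Cm\log(e+1/m)$. So, with a new $\gamma\in(0,1)$,
\begin{equation}\label{tail}
\mu(\{F\ge k\}\cap B_{1/2})\le2m\le Ce^{-\gamma k}.
\end{equation}
The theorem follows with $q=1+\gamma/2$.
\end{proof}

\section{The upper bound for the determinant}

We now prove Theorem \ref{upper}(2). Let $u$ satisfy \eqref{Q'} and $S\le0$. Constants $C$ depend only on $n,\alpha,\Lambda$. Applying Theorem \ref{upper}(1) and \eqref{tail} to $u_{2r}$, we have for $r\ge1$ and $\lambda>0$
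\begin{equation}\label{scaled}
\mu(B_r)+\int_{B_r}f^q\le Cr^{2n},\qquad\mu(\{f\ge\lambda\}\cap B_r)\le Cr^{2n}\lambda^{-\gamma}.
\end{equation}
It suffices to bound $F$ in $B_1$, since the bound can then be applied to every $u_R$.

Suppose that $F>k\ge2$ somewhere in $B_1$. Choose a smooth function $0\le a\le f/2$, compactly supported in $B_1\cap\{F>k\}$, with $t=\int a>0$. Note that $t\le C$. Put $K=1+|z|^2$ and $b=b_K$, so that $b=0$ on the support of $a$. Fix a large $R$, and take $\Theta=\Theta_\eps$ with $\eps=tR^{-2n}$. For $2\le r\le R$, solve
\[
\det(v_r)_{i\bar j}=f-a+\Theta(v_r-u)\,b\quad\text{in }B_r,\qquad v_r=u\quad\text{on }\partial B_r.
\]
Since $u$ is a subsolution, $\phi_r=v_r-u\ge0$. Put
\[
\beta_r=\mathbf 1_{B_r}\Theta(\phi_r)b\,dV,\qquad m_r=t-\beta_r(B_r).
\]
So $\beta_r$ is the absorbed mass and $m_r$ is the mass that escapes. With $T=\sum_{l=0}^{n-1}\omega_u^l\wedge\omega_{v_r}^{n-1-l}$ we have
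\begin{equation}\label{lin}
dd^c\phi_r\wedge T=\beta_r-a\,dV.
\end{equation}
Since $\Theta(\phi_r)\le C(\eps)\phi_r$, the strong maximum principle and Hopf's lemma apply to $\phi_r$. By Stokes' theorem they give $m_r>0$.

\begin{lem}\label{flux}
There is $\gamma_1=\gamma_1(n,\alpha,\Lambda)\in(0,1)$ such that $m_r\le Ct\,r^{-\gamma_1}$ for $2\le r\le R$.
\end{lem}

\begin{proof}
Write $v=v_r$, $\phi=\phi_r$, $\beta=\beta_r$. If $\zeta$ is smooth and vanishes on $\partial B_r$, then by \eqref{lin}
\begin{equation}\label{dual}
\int\zeta a-\int\zeta\,d\beta=-\int\phi\,dd^c\zeta\wedge T.
\end{equation}
Put $h=r^2/\Lambda$. The function $\zeta=(h-u)_+$ vanishes on $\partial B_r$. It satisfies $\zeta\le h$ everywhere, $\zeta\ge h-\Lambda$ in $B_1$, and $-dd^c\zeta\le\omega_u$. Using \eqref{dual} for smooth approximations of $\zeta$, we get
\[
hm_r-\Lambda t\le\int\phi\,\omega_u\wedge T.
\]
The integrals $\int\phi\,\omega_u^l\wedge\omega_v^{n-l}$ increase with $l$, because consecutive ones differ by $\int d\phi\wedge d^c\phi\wedge\omega_u^{l}\wedge\omega_v^{n-1-l}\ge0$. Therefore
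\begin{equation}\label{time}
hm_r\le\Lambda t+n\int_{B_r}\phi\,d\mu.
\end{equation}

Let $E=\{\phi\ge\eps\}$. By the choice of $\eps$, $\int_{B_r\setminus E}\phi\,d\mu\le Ct$. On $E\cap\{f\le K/4\}$ the measure $\beta$ has density $K/2\ge f$. So \eqref{scaled} gives
\[
\mu(E)\le t+\mu(B_{\sqrt r})+\mu(\{f\ge r/4\}\cap B_r)\le Cr^{2n-\gamma}.
\]
With $q'=(1+q)/2$, the Cauchy-Schwarz inequality and \eqref{scaled} give $\int_Ef^{q'}\le Cr^{2n-\gamma/2}$. Lemma \ref{barrier} then provides $\psi$ with $|\psi|\le Cr^{2-\gamma_1}$ and
\[
\mathbf 1_E\,\mu\le dd^c\psi\wedge\omega_u^{n-1}\le dd^c\psi\wedge T.
\]
By \eqref{dual} with $\zeta=-\psi\ge0$,
\[
\int_E\phi\,d\mu\le\int\phi\,dd^c\psi\wedge T\le t\sup|\psi|\le Ct\,r^{2-\gamma_1}.
\]
Inserting these bounds in \eqref{time} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}(2)]
For $2\le r\le R$, the comparison principle gives $\phi_R\ge\phi_r$ in $B_r$. Hence $\beta_R(B_r)\ge t-m_r$, and so $\beta_R(B_R\setminus B_r)\le m_r$. Summing over dyadic shells and using Lemma \ref{flux}, we obtain
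\[
\int\log K\,d\beta_R\le Ct.
\]
Let $g=\det(v_R)_{i\bar j}$. By \eqref{xlogx} and \eqref{bK},
\[
\int_{B_R}(f\log f-g\log g)\ge kt-\int(1+\log K)\,d\beta_R\ge(k-C)t.
\]
Since $\Theta$ vanishes to infinite order at $0$, the function $g-f$ extends smoothly by zero. So Proposition \ref{key} applies to $u_R$ and $R^{-2}v_R(Rz)$. After scaling back, it gives
\[
(k-C)t\le Cm_R\log\Big(e+\frac{R^{2n}}{m_R}\Big).
\]
The number $t$ does not depend on $R$, and $m_R\le CtR^{-\gamma_1}$. Hence the right side tends to zero as $R\to\infty$, and $k\le C$.
\end{proof}

\section{The interior estimate}

In this section we prove Theorem \ref{local}. Since $S$ is constant and $Lu=n$, the function
\[
G=F+\frac Sn\,u
\]
satisfies $LG=0$. Our task is to show that $F$ is uniformly close to $\log\det(w_0)_{i\bar j}$, so that Lemma \ref{known} applies.

\subsection{Integral bounds}

\begin{lem}\label{start}
Under the assumptions of Theorem \ref{local}, if $\delta_0$ is small then for every $x_0\in\bar B_{0.6}$,
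\[
\int_{B_{1/16}(x_0)}f^2+\int_{B_{1/16}(x_0)}|G|\,d\nu\le C(n,\Lambda).
\]
\end{lem}

\begin{proof}
We first show that $\int_{B_{0.8}}f^2+\int_{B_{0.8}}G_+\,d\nu\le C$. In case (a) this is clear. In case (b) we have $d\nu=\Delta u\,dV$ and $\Delta u\ge2\sqrt f$. Let $h=e^G$, which is comparable to $f$. Let $\chi$ be a cutoff function equal to $1$ on $B_{0.8}$ and supported in $B_{0.9}$, and put
\[
A_p=\int\chi^{2p+2}h^p\,d\nu,\qquad p=0,1,2.
\]
Then $A_0\le C$. Let $p\ge1$. Testing $LG=0$ with $\chi^{2p+4}h^p$ gives
\[
\int\chi^{2p+4}h^p|\nabla G|_u^2\,d\mu\le CA_p.
\]
Integrating by parts and using $|Du|\le\Lambda$, we have
\[
A_p\le C\int\chi^{2p+2}h^p|DG|+C\int\chi^{2p+1}h^p.
\]
The first integral is at most $C(A_pA_{p-1})^{1/2}$, by \eqref{elem} and the Cauchy-Schwarz inequality. So is the second, because $h^p\le Ch^{p-1/2}\Delta u$. Thus $A_p\le CA_{p-1}$, and $A_1+A_2\le C$. This gives the claim, since $G_+\le h$ and $f^2\le Ch^{3/2}\Delta u$.

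To treat $G_-$, put
\[
\xi=w_0-u+\frac1{2\Lambda}\Big(\frac1{64}-|z-x_0|^2\Big).
\]
For small $\delta_0$, we have $\xi\ge c>0$ in $B_{1/16}(x_0)$ and $\xi<0$ outside $B_{1/6}(x_0)$. Also $L\xi+n\ge\tau/(2\Lambda)$. Hence
\[
\sigma:=L(\xi_+^3)+3n\xi_+^2=3\xi_+^2(L\xi+n)+6\xi_+|\nabla\xi|^2_u\ge\frac{3}{2\Lambda}\xi_+^2\tau.
\]
Since $LG=0$ and $Gf\ge-C$,
\[
\int G\sigma\,d\mu=3n\int G\xi_+^2\,d\mu\ge-C.
\]
So it suffices to bound $\int G_+\sigma\,d\mu$. In case (a), $G_+\le C$ and $\int\sigma\,d\mu=3n\int\xi_+^2\,d\mu\le C$. In case (b), $\sigma\le C\tau$ by \eqref{elem}, and we use the first part of the proof.
\end{proof}

\subsection{Iteration}

In this subsection, $u$ is any smooth strictly plurisubharmonic function on $\bar B_2$, and $G$ is any smooth solution of $LG=0$.

\begin{lem}\label{trunc}
If $|u|+|F-G|\le M$ and $0\le a<b\le M$, then
\[
\int_{B_1\cap\{a<|G|<b\}}|DG|\le C(n,M)\Big((b-a)\int_{B_2}(|G|-a)_+\,d\nu\Big)^{1/2}.
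\]
\end{lem}

\begin{proof}
Let $\Phi(0)=\Phi'(0)=0$ and $\Phi''(s)=\mathbf 1_{\{a<|s|<b\}}$, so that $0\le\Phi(s)\le(b-a)(|s|-a)_+$. For a cutoff function $\chi$,
\[
\int\chi\,\Phi''(G)|\nabla G|_u^2\,d\mu=\int\Phi(G)L\chi\,d\mu\le C\int_{B_2}\Phi(G)\,d\nu.
\]
Since $f\ge e^{-2M}$ where $|G|<b$, the lemma follows from \eqref{elem} and the Cauchy-Schwarz inequality.
\end{proof}

The next lemma is the decay estimate described in the Introduction. Notice that it needs no lower bound for $f$.

\begin{lem}\label{decay}
Let $w$ be a $C^2$ function with $w_{i\bar j}\ge\frac12I$ and $|u-w|\le\delta$ in $B_2$. Let $\eta>0$ and $E=\{|G|\ge\eta\}\cap\bar B_2$. Assume that $\delta\le c(n)$ and $\int_Ef^{3/2}\le c(n)\delta^{3n/2}$, where $c(n)>0$ is small. Then
\[
\int_{B_1}(|G|-\eta)_+\,d\nu\le C(n)\,\delta\int_{B_2}(|G|-\eta)_+\,d\nu.
\]
\end{lem}

\begin{proof}
Put $\Gamma=(|G|-\eta)_+$. Then $(L\Gamma)\,d\mu$ is a nonnegative measure. Testing with a cutoff function shows that its mass in $\bar B_{3/2}$ is at most $C\int_{B_2}\Gamma\,d\nu$.

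Lemma \ref{barrier} gives $\psi$ with $L\psi\ge n$ on $E$ and $|\psi|\le\delta$. Let $|\zeta|\le1$ be a fixed smooth function, equal to $1$ on $B_1$ and to $-1$ outside $B_{3/2}$. Put
\[
\xi=w-u+\psi+4\delta\zeta.
\]
Then $\xi\le6\delta$ everywhere, $\xi\ge2\delta$ in $B_1$, and $\xi<0$ outside $B_{3/2}$. On $E$ we have $L\xi\ge\tau/2-C\delta\tau\ge\tau/4$. So $L(\xi_+^3)\ge0$ on $E$, and $L(\xi_+^3)\ge3\delta^2\tau$ on $E\cap B_1$. As $\Gamma$ vanishes off $E$,
\[
3\delta^2\int_{B_1}\Gamma\,d\nu\le\int\Gamma\,L(\xi_+^3)\,d\mu=\int\xi_+^3\,L\Gamma\,d\mu\le C\delta^3\int_{B_2}\Gamma\,d\nu.\qedhere
\]
\end{proof}

We pass from one scale to the next by means of Savin's theorem, as in \cite{Wang,CX}.

\begin{lem}\label{flat}
There are $r\in(0,\frac18)$ and $\delta_1>0$, depending only on $n$, such that for each $\delta\le\delta_1$ there is $\kappa>0$ with the following property. Assume that $|u-|z|^2|\le\delta$ in $B_2$ and $\|f-1\|_{L^{3/2}(B_1)}\le\kappa$. Then there are a pluriharmonic polynomial $h$ and a $\C$-linear map $A$, with $|\det A|=1$ and $\|A^{\pm1}\|\le2$, such that
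\[
\big|r^{-2}(u-h)(rAz)-|z|^2\big|\le\delta\qquad\text{in }B_2.
\]
\end{lem}

\begin{proof}
Solve $\det v_{i\bar j}=1$ in $B_1$ with $v=u$ on $\partial B_1$. Then $|v-|z|^2|\le\delta$ by comparison, and $|v-u|\le C\kappa^{1/n}$ by Lemma \ref{stab}. For small $\delta$, Savin's theorem \cite{Sa} gives $\|v\|_{C^4(B_{3/4})}\le C$; see \cite{Wang} or \cite[Section 2]{CX} for the complex form. The difference $v-|z|^2$ then solves a uniformly elliptic linear equation with $C^2$ coefficients. Hence $\|v-|z|^2\|_{C^3(B_{1/2})}\le C\delta$.

Let $h$ be the pluriharmonic part of the second order Taylor polynomial of $v$ at $0$, and let $A$ transform the Hermitian part into $|z|^2$. The left side of the desired inequality is at most $C\delta r+C\kappa^{1/n}r^{-2}$. Choose first $r$ and then $\kappa$.
\end{proof}

\begin{prop}\label{iterate}
There are $\delta,\eta_*>0$, depending only on $n$, such that for all $0<\eta\le\eta_*$ and $M\ge1$ there is $\eps_1\in(0,1)$ with the following property. Assume that in $B_2$
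\[
|u-|z|^2|\le\delta,\qquad|F-G|\le\eta,\qquad\int_{B_2}f^2\le M,
\]
and that
\[
|\{|G|\ge\eta/2\}\cap B_2|\le\eps_1,\qquad\int_{B_2}(|G|-\eta/2)_+\,d\nu\le\eps_1.
\]
Then $|G(0)|\le\eta$.
\end{prop}

\begin{proof}
Let $r$ be as in Lemma \ref{flat}. Put $\theta=\frac12r^{12n}$ and $\eta_j=\eta(1-2^{-j-1})$. We construct functions $u^{(j)}$ on $\bar B_2$, with $u^{(0)}=u$, each obtained from the previous one by the rescaling of Lemma \ref{flat}. Let $f_j$ and $G_j$ be the pull-backs of $f$ and $G$, and let $\nu_j$ be the measure $\nu$ of $u^{(j)}$. Then $f_j$ is the determinant of $u^{(j)}$, $G_j$ solves the linearized equation of $u^{(j)}$, and $\int_{B_2}f_j^2\le Mr^{-2nj}$. Put
\[
E_j=\{|G_j|\ge\eta_j\}\cap\bar B_2,\qquad I_j=\int_{B_2}(|G_j|-\eta_j)_+\,d\nu_j.
\]
We claim that, for some $C_1=C_1(n,\eta)\ge1$,
\begin{equation}\label{ind}
\big|u^{(j)}-|z|^2\big|\le\delta\ \text{ in }B_2,\qquad I_j\le\eps_1\theta^j,\qquad|E_j|\le C_1\sqrt{\eps_1}\,r^{6nj}.
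\end{equation}
This holds for $j=0$. Assume it for some $j$. By H\"older's inequality,
\[
\int_{E_j}f_j^{3/2}\le|E_j|^{1/4}(Mr^{-2nj})^{3/4}\le(C_1\sqrt{\eps_1})^{1/4}M^{3/4},
\]
which is small with $\eps_1$, uniformly in $j$. Off $E_j$ we have $|\log f_j|\le2\eta$. So $\|f_j-1\|_{L^{3/2}(B_1)}\le\kappa$ if $\eta_*$ and $\eps_1$ are small. Lemma \ref{flat} now defines $u^{(j+1)}$ and gives the first inequality in \eqref{ind} for $j+1$.

The rescaling maps $\bar B_2$ into $B_1$, and increases $\tau$ by a factor at most $4$. By Lemma \ref{decay},
\[
I_{j+1}\le4r^{-2n}\int_{B_1}(|G_j|-\eta_j)_+\,d\nu_j\le Cr^{-2n}\delta I_j\le\theta I_j,
\]
if $\delta$ is small depending only on $n$.

Finally, put $d_j=\eta_{j+1}-\eta_j=2^{-j-2}\eta$. The function $\min\{(|G_j|-\eta_j)_+,d_j\}$ vanishes on at least half of $B_1$. Lemma \ref{trunc} and the Poincar\'e inequality give
\[
d_j\,|\{|G_j|\ge\eta_{j+1}\}\cap B_1|\le C(d_jI_j)^{1/2}.
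\]
Hence
\[
|E_{j+1}|\le Cr^{-2n}(I_j/d_j)^{1/2}\le Cr^{-8n}\eta^{-1/2}\sqrt{\eps_1}\,r^{6n(j+1)}.
\]
This determines $C_1$ and completes the induction. The constants are chosen in the order $r$, $\delta$, $\kappa$, $\eta_*$, $C_1$, $\eps_1$.

The images of $B_2$ under the rescalings shrink to the origin, because $r\|A\|\le1/4$. If $|G(0)|>\eta$, continuity gives $E_j=\bar B_2$ for large $j$, contradicting \eqref{ind}.
\end{proof}

\subsection{Completion of the proof}

For $x\in\bar B_{0.6}$, let $h_x$ be the pluriharmonic part of the second order Taylor polynomial of $w_0$ at $x$. Let $A_x$ be a $\C$-linear map, with $\|A_x^{\pm1}\|\le C$, that transforms the Hermitian part into $|z|^2$. For small $s>0$ and $z\in\bar B_4$, put
\begin{equation}\label{resc}
\tilde u(z)=s^{-2}(u-h_x)(x+sA_xz),\qquad\tilde G(z)=G(x+sA_xz)-\log\det(w_0)_{i\bar j}(x)-\frac Snu(x).
\end{equation}
Define $\tilde w_0$ in the same way as $\tilde u$, and let $\tilde F=\log\det\tilde u_{i\bar j}$. Then
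\begin{equation}\label{close}
\|\tilde w_0-|z|^2\|_{C^2(B_4)}\le Cs,\qquad|\tilde u-\tilde w_0|\le\delta_0s^{-2},\qquad|\tilde F-\tilde G|\le C(s+\delta_0).
\end{equation}
Moreover $\tilde G(0)=F(x)-\log\det(w_0)_{i\bar j}(x)$.

\begin{lem}\label{pinch}
For each $0<\eta\le\eta_*$, if $\delta_0$ is small depending on $n,\Lambda,\eta$, then $|F-\log\det(w_0)_{i\bar j}|\le\eta$ in $B_{0.6}$.
\end{lem}

\begin{proof}
Suppose not. Then there are pairs $u^l,w_0^l$ as in Theorem \ref{local}, with $u^l-w_0^l\to0$ uniformly, and points $x_l\in B_{0.6}$ where the inequality fails. After passing to a subsequence, $x_l\to x_0$, $S_l\to S$, and $w_0^l\to w$ in $C^2$, where $w\in C^{2,1}$.

By Lemmas \ref{start} and \ref{trunc}, for each $k$ the truncations $\max\{-k,\min\{G^l,k\}\}$ are bounded in $W^{1,1}(B_{1/32}(x_0))$. So a subsequence of $G^l$ converges almost everywhere there, with values in $[-\infty,\infty]$. The same is then true of $f^l$. As $f^l$ is bounded in $L^2$, it converges in $L^1$. The limit is $\det w_{i\bar j}$, since $u^l\to w$ uniformly. Thus $G^l$ converges in measure to the Lipschitz function $\log\det w_{i\bar j}+Sw/n$.

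Apply \eqref{resc} at $x_l$, with $s$ fixed and small compared with $\eta$ and $\delta$. By \eqref{close}, for large $l$ we have $|\tilde u^l-|z|^2|\le\delta$ and $|\tilde F^l-\tilde G^l|\le\eta$. By the convergence in measure,
\[
|\{|\tilde G^l|\ge\eta/2\}\cap B_4|\to0.
\]
By Lemma \ref{start}, $\int_{B_4}(\tilde f^l)^2+\int_{B_4}|\tilde G^l|\,d\tilde\nu^l\le M$ for some $M$ independent of $l$. So we can apply Lemma \ref{decay}, rescaled to $B_4$, with the function $\tilde w^l_0$ and with parameters $\delta$ tending to zero. It gives
\[
\int_{B_2}(|\tilde G^l|-\eta/2)_+\,d\tilde\nu^l\to0.
\]
For large $l$, Proposition \ref{iterate} gives $|\tilde G^l(0)|\le\eta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Choose $\eta$ and $s$ small depending on $n,\Lambda$, and then choose $\delta_0$ small. By \eqref{close} and Lemma \ref{pinch}, for each $x\in B_{1/2}$ the function $\tilde u$ satisfies the assumptions of Lemma \ref{known}; its scalar curvature is $s^2S$. This bounds all derivatives of $u$ at $x$. The lower bound for $u_{i\bar j}$ then follows from the lower bound for $F$.
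\end{proof}

\section{Some corollaries of the main theorems}

\begin{proof}[Proof of Corollary \ref{c1}]
A convex function with $|u|\le C(1+|z|^2)$ satisfies $|Du|\le C'(1+|z|)$. So \eqref{Q} holds, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Normalize $\sup f=1$ as in Section 3, and suppose that $S\le-c<0$. Then $Lf\ge fLF\ge cf$. Let $\chi$ be a cutoff function equal to $1$ on $B_R$ and supported in $B_{2R}$, with $|D^2\chi|\le CR^{-2}$. Then
\[
c\int_{B_R}f^2\le\int f\,L\chi\,d\mu\le CR^{-2}\nu(B_{2R})\le CR^{2n-2}.
\]
For large $R$ this contradicts Lemma \ref{measure}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c3}]
In a coordinate ball, let $w_0$ be a potential of $\omega_0$. For large $j$, Theorem \ref{local}(b) applies to $u=w_0+\varphi_j$. It gives uniform bounds for all derivatives of $\varphi_j$ in a smaller ball.
\end{proof}

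\end{document}
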